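\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\theoremstyle{plain}
\newtheorem{RHP}{Riemann-Hilbert problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The RH problem for a general polynomial coupling]
{The Riemann-Hilbert Problem for the Bi-Orthogonal Polynomials with a General Polynomial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the polynomials bi-orthogonal with respect to $e^{-U(\lambda,\xi)}$, where
$U=V(\lambda)+W(\xi)-f(\lambda)g(\xi)$ is a polynomial, we construct a matrix Riemann-Hilbert problem of size $\deg f+\deg W-1$. Under an explicit non-degeneracy condition, this size is optimal for large degree $n$, and for any other polynomial coupling no local problem is smaller than the trivial one, of size $n+1$. For the bilinear coupling, the bound $n+1$ holds for all weights which are not semi-classical.
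\end{abstract}
\maketitle

\section{Introduction}

The modern asymptotic theory of the orthogonal polynomials \cite{BI,DKMVZ} rests on their characterization by a $2\times2$ Riemann-Hilbert (RH) problem \cite{FIK} and on the steepest descent method \cite{DZ}. The method uses two features of this problem: the jump condition is local, and the size of the matrices does not grow with the degree.

The bi-orthogonal polynomials are two monic sequences such that
$$
\iint p_n(\lambda)q_m(\xi)e^{-U(\lambda,\xi)}\,d\lambda\,d\xi=h_n\delta_{nm}.
$$
The best understood case is the bilinear coupling $U=V(\lambda)+W(\xi)-t\lambda\xi$ of the two-matrix model. The first RH problem for it \cite{EM} was non-local. Kapaev \cite{K} found a local $3\times3$ problem for cubic $V$ and $W$, and Bertola, Eynard and Harnad \cite{BEH2} found one of size $\deg W$ for all polynomial $V$ and $W$. Kuijlaars and McLaughlin \cite{KM} gave a problem of the same size with a triangular jump, which was analyzed asymptotically for even quartic $W$ in \cite{DK,DKM}. Bertola \cite{B2} treated the semi-classical case, in which $V'$ and $W'$ are rational and hard edges are allowed. RH problems are also known for several bi-orthogonal systems of other types \cite{BGS,CR,GW}.

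Potentials $U$ with arbitrary mixed terms $t_{ij}\lambda^i\xi^j$ arise in the theory of the 2-Toda lattice \cite{BX,AvM}, and they are discussed in connection with the isomonodromy deformations in \cite{BE}. To our knowledge, it has remained unknown which of them admit a local RH problem of fixed size, and whether the sizes found in the bilinear case can be reduced.

We address both questions. For $U=V(\lambda)+W(\xi)-f(\lambda)g(\xi)$ with polynomials $f$ and $g$, we construct a problem of size $\deg f+\deg W-1$ which yields $p_n$ and the reproducing kernel, for all admissible contours. We then compute the least size $\sigma_n$ of a local problem for $p_n$, in the sense made precise in Section~\ref{size}:
\begin{equation}\label{main}
\sigma_n=\begin{cases}
\min(n+1,\ \deg f+\deg W-1),& U=V+W-fg,\\
n+1,&\text{otherwise}.
\end{cases}
\end{equation}
Here $n+1$ is the size of the trivial problem, which spends one column on each orthogonality condition. Thus the sizes in \cite{K,BEH2,KM} are optimal, and the couplings $fg$ are the natural boundary of the method. We also show that the semi-classical class is the natural boundary for the bilinear coupling.

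The lower bound in \eqref{main} needs a non-degeneracy condition. We verify it, for all contours, whenever the differences of the critical values of $U(\lambda,\cdot)$ tend to infinity with $\lambda$. We also verify it for any $U$ and all but countably many values of $t_{11}$. An example shows that the condition cannot be omitted. We do not classify the exceptional cases, and we do not study the limit $n\to\infty$.

The triangular jump and the use of the integration by parts come from \cite{KM}. The block structure and the form of the kernel formula follow \cite{DaK}, and Cauchy transforms in a changed variable appear in \cite{CR}. The new element of the construction is the normalization at infinity, which is not diagonal for non-linear $g$. The lower bound starts from the commutator of a projector with the multiplication operator, used in \cite{BEH1} to derive the Christoffel-Darboux formula, and leads to a question of bispectral type, cf.\ \cite{DG}. Negative results of a similar spirit are known for the recurrences of planar orthogonal polynomials \cite{PS}.

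The paper has the following plan. Section~\ref{eqs} introduces the dual functions and their equations. Section~\ref{construction} constructs the RH problem. Section~\ref{size} proves \eqref{main}, and Section~\ref{independence} verifies the non-degeneracy condition. Section~\ref{nonpol} deals with the non-polynomial potentials.

\section{Equations for the dual functions}\label{eqs}

We consider the potentials
\begin{equation}\label{U}
U(\lambda,\xi)=V(\lambda)+W(\xi)-\sum_{i=1}^{\alpha-1}\sum_{j=1}^{\beta-1}t_{ij}\lambda^i\xi^j
\end{equation}
with complex coefficients, where $\alpha=\deg V\ge2$, $\beta=\deg W\ge2$ and $(t_{ij})\ne0$. After a rotation of the variables, the leading coefficients of $V$ and $W$ are positive. We put $d=\beta-1$. The coupling is called {\em separable} if $\rank(t_{ij})=1$. In this case $U=V+W-f(\lambda)g(\xi)$, where $f$ is monic and $f(0)=g(0)=0$.

Let $\ell_a=e^{2\pi ia/\alpha}[0,\infty)$, $0\le a<\alpha$, and $\tilde\ell_b=e^{2\pi ib/\beta}[0,\infty)$, $0\le b<\beta$, be rays oriented towards infinity, and let $\Gamma=\bigcup_a\ell_a$. A complex matrix $\kappa\ne0$ with zero row and column sums defines the pairing
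$$
\langle P,Q\rangle=\sum_{a,b}\kappa_{ab}\int_{\ell_a}d\lambda\int_{\tilde\ell_b}d\xi\;P(\lambda)Q(\xi)e^{-U(\lambda,\xi)}.
$$
These are the contours of \cite{BEH2}. The case of \cite{K} is $\alpha=\beta=3$, $\rank\kappa=1$. For even $\alpha,\beta$, the real plane also corresponds to a matrix of rank one.

For convergence, we assume that $\operatorname{Re}U\ge c(|\lambda|^\alpha+|\xi|^\beta)-C$, $c>0$, in a product of sectors around $\ell_a$ and $\tilde\ell_b$ whenever $\kappa_{ab}\ne0$. This holds for all $\kappa$ if $t_{ij}=0$ for $i/\alpha+j/\beta\ge1$.

Let $\Q_n$ be the space of the polynomials in $\xi$ of degree less than $n$, and let
$$
\cS_n=\{P\in\C[\lambda]:\ \langle P,Q\rangle=0\text{ for all }Q\in\Q_n\},\qquad
D_n=\det\bigl(\langle\lambda^i,\xi^j\rangle\bigr)_{i,j<n}.
$$
If $D_n\ne0$, then $p_n$ is the unique monic element of $\cS_n$ of degree $n$. We discuss only $p_n$; the results for $q_n$ follow by interchanging the variables.

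For $H\in\C[\lambda,\xi]$, define the {\em dual function} on $\Gamma$,
$$
\hat\phi[H](\lambda)=\sum_b\kappa_{ab}\int_{\tilde\ell_b}He^{-U}\,d\xi,\quad\lambda\in\ell_a,
\qquad\hat\phi_j=\hat\phi[\xi^j],
$$
so that $\langle P,Q\rangle=\int_\Gamma P\hat\phi[Q]\,d\lambda$. Its restriction to each ray extends to an entire function, which is $O(e^{-c'|\lambda|^\alpha})$ in a sector around the ray.

A combination $\gamma=\sum_b\gamma_b\tilde\ell_b$ with $\sum_b\gamma_b=0$ is called a {\em cycle}. Each row of $\kappa$ defines a cycle. A polynomial of the form
\begin{equation}\label{exact}
H=S_\xi-U_\xi S,\qquad S\in\C[\lambda,\xi],
\end{equation}
is called {\em exact}. For exact $H$, the integral of $He^{-U}$ over any cycle vanishes, and hence $\hat\phi[H]=0$. The polynomial $U_\xi$ has degree $d$ in $\xi$ and a constant leading coefficient. Therefore, modulo the exact polynomials, every $H$ reduces to a unique polynomial of degree less than $d$ in $\xi$.

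We need a uniqueness property of the moments, cf.\ \cite{B1}.

\begin{lemma}\label{moments}
Let $h$ be a function on $\Gamma$, continuous on each ray and $O(e^{-c|\lambda|^\alpha})$, $c>0$. If $\int_\Gamma\lambda^mh\,d\lambda=0$ for all $m\ge0$, then $h=0$.
\end{lemma}

\begin{proof}
The function $G(z)=\int_\Gamma h\,d\lambda/(\lambda-z)$ equals $z^{-m}\int_\Gamma\lambda^mh\,d\lambda/(\lambda-z)$ for every $m$. In a closed subsector between two neighboring rays, $|\lambda-z|\ge\delta|z|$, and hence $|G(z)|\le C^{m+1}(m+1)^{(m+1)/\alpha}|z|^{-m-1}$. The choice $m=[\varepsilon|z|^\alpha]$ with small $\varepsilon$ gives $G=O(e^{-c'|z|^\alpha})$. The opening of the subsector can be taken larger than $\pi/\alpha$, so $G=0$ by the Phragm\'en-Lindel\"of theorem. Then $h=0$ by the Plemelj formula.
\end{proof}

Apply the lemma in the variable $\xi$ and use the reduction above. We find that, for a cycle $\gamma\ne0$ and any fixed $\lambda$,
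\begin{equation}\label{periods}
\Bigl(\int_\gamma\xi^je^{-U(\lambda,\xi)}\,d\xi\Bigr)_{0\le j<d}\ne0.
\end{equation}

We call $\kappa$ {\em faithful} for $U$ if $\hat\phi_0,\dots,\hat\phi_{d-1}$ are linearly independent over $\C[\lambda]$. Equivalently, $\hat\phi[H]=0$ only for exact $H$. This is the non-degeneracy condition of the Introduction. It is not used in the next section.

\section{The particular solutions and the Riemann-Hilbert problem for the separable coupling}\label{construction}

Let $U=V+W-fg$, $k=\deg f$, $l=\deg g\le d$, and let $n\ge d$. The variable of the RH problem is $z=f(\lambda)$. Any polynomial can be written uniquely as $P(\lambda)=\sum_{i<k}\lambda^iP_i(f(\lambda))$, and we put $\mathbf P(z)=(P_0(z),\dots,P_{k-1}(z))$.

By \eqref{exact}, $f\,\hat\phi[g'S]=\hat\phi[W'S-S']$ for $S\in\C[\xi]$. Accordingly, define a linear map $Q\mapsto e[Q]$ from $\C[\xi]$ to the columns $\C[z]^d$. The columns $e_j=e[\xi^j]$, $j<d$, are the unit vectors, and
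\begin{equation}\label{rec}
e[W'S-S']=z\,e[g'S].
\end{equation}
Since $\deg g'<d$, the choice $S=\xi^j$ expresses $e_{j+d}$ through the preceding columns. For instance, $e_{j+3}=z(e_{j+1}+te_j)+je_{j-1}$ if $W=\xi^4/4$ and $g=\xi^2/2+t\xi$. With the row $\hat{\boldsymbol\phi}=(\hat\phi_0,\dots,\hat\phi_{d-1})$, we have
\begin{equation}\label{fold}
\hat\phi[Q](\lambda)=\hat{\boldsymbol\phi}(\lambda)\,e[Q](f(\lambda)).
\end{equation}

Introduce the subspace $T_n=g'\Q_{n-d}$ and the set of $d$ indices
$$
J_n=\{0,\dots,l-2\}\cup\{n-d+l-1,\dots,n-1\}.
$$
Comparing the degrees, we see that $\Q_n=T_n\oplus\operatorname{span}\{\xi^j:j\in J_n\}$. The normalization at infinity will be given by the $d\times d$ polynomial matrix
$$
\Lambda_n(z)=z\,\bigl(e_j(z)\bigr)_{j\in J_n}.
$$

\begin{lemma}\label{lattice}
{\rm(i)} The polynomial $\det\Lambda_n$ has the exact degree $n$.

{\rm(ii)} Let a row $C(z)$ of at most power growth satisfy $Ce_j=O(z^{-1})$, $j\in J_n$, as $z\to\infty$. Then $Ce[Q]$ is $O(z^{-1})$ for $Q\in\Q_n$ and $O(z^{-2})$ for $Q\in T_n$.
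\end{lemma}

\begin{proof}
(i) Let $E=(e_0,\dots,e_{n-1})$. Let $B$ be the $n\times(n-d)$ matrix whose columns list the coefficients of $W'\xi^j-j\xi^{j-1}-zg'\xi^j$, $j<n-d$. Then $EB=0$. The minor of $E$ in the first $d$ columns is $1$. The minor of $B$ in the last $n-d$ rows is triangular and equals a non-zero constant. Hence the complementary maximal minors of $E$ and $B$ agree up to sign and this constant. In the rows of $B$ outside $J_n$, the coefficient of $z$ is a triangular matrix with non-zero diagonal. So the minor of $E$ in the columns $J_n$ has the exact degree $n-d$.

(ii) If $Ce[Q]=O(z^s)$ on $\Q_n$, then $Ce[Q]=O(z^{s-1})$ on $T_n$ by \eqref{rec}. For $s\ge0$, the improved bound then holds on all of $\Q_n$. We descend to $s=-1$ and use \eqref{rec} once more.
\end{proof}

The set $\Sigma=f(\Gamma)$ is semi-algebraic. It consists of finitely many smooth arcs, which we orient arbitrarily, and a finite set $\Sigma_0$ of nodes. We include in $\Sigma_0$ the point $f(0)$ and the critical values of $f$ lying on $\Sigma$. For $z\notin\Sigma$, put
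$$
\cC[P,Q](z)=\frac1{2\pi i}\int_\Gamma\frac{P(\lambda)\hat\phi[Q](\lambda)}{f(\lambda)-z}\,d\lambda,\qquad
\mathbf C[P]=\bigl(\cC[P,\xi^j]\bigr)_{j<d}.
$$
By the partial fraction expansion, $\cC[P,Q](z)=\sum_{f(\zeta)=z}G(\zeta)/f'(\zeta)$, where $G$ is the usual Cauchy transform of $P\hat\phi[Q]$ on $\Gamma$. The function $G$ is at most logarithmic at the origin. Away from the origin it is bounded up to $\Gamma$, because the rays can be bent. Hence $\cC[P,Q]=o(|z-z_0|^{-1})$ at each node $z_0$, and, uniformly as $z\to\infty$,
\begin{equation}\label{expansion}
\cC[P,Q](z)\sim-\frac1{2\pi i}\sum_{s\ge0}\langle f^sP,Q\rangle z^{-s-1}.
\end{equation}
On the arcs, the Plemelj formula gives $\mathbf C[P]_+-\mathbf C[P]_-=\mathbf P\,w$, where $w$ is the $k\times d$ matrix
\begin{equation}\label{w}
w_{ij}(z)=\sum_{\zeta\in\Gamma,\ f(\zeta)=z}\pm\frac{\zeta^i\hat\phi_j(\zeta)}{f'(\zeta)}.
\end{equation}
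The sign is plus if $f$ preserves the orientation at $\zeta$, and minus otherwise.

\begin{lemma}\label{decay}
Let $C=\mathbf C[P]+R$ with a polynomial row $R$. Then $Ce_j=O(z^{-1})$ for all $j\in J_n$ if and only if $R=0$ and $\langle P,T_n\rangle=0$. In this case,
$$
Ce_j=-\frac{\langle P,\xi^j\rangle}{2\pi i\,z}+O(z^{-2}),\qquad j\in J_n.
$$
\end{lemma}

\begin{proof}
By \eqref{fold}, the difference $Ce[Q]-\cC[P,Q]$ is a polynomial in $z$. If the decay condition holds, this polynomial vanishes for $Q\in\Q_n$ by Lemma~\ref{lattice}(ii). Taking $Q=\xi^j$, $j<d$, we get $R=0$. The remaining assertions follow from \eqref{expansion} and the bound $O(z^{-2})$ on $T_n$.

Conversely, let $R=0$ and $\langle P,T_n\rangle=0$. The identity
$$
z\,\cC[P,g'S]=\cC[P,W'S-S']-\frac1{2\pi i}\langle P,g'S\rangle
$$
shows that the sequences $\cC[P,\xi^j]$ and $Ce_j$, $j<n$, obey the same recurrence \eqref{rec}. Their first $d$ terms agree, so they coincide, and \eqref{expansion} applies.
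\end{proof}

Put $n_i=\lceil(n-i)/k\rceil$, $0\le i<k$. Then $\sum_in_i=n$, and $\deg P<n$ if and only if $\deg P_i<n_i$ for all $i$. We arrive at the following problem, in which the rows and the columns are numbered from zero.

\begin{RHP}\label{RHP}
Find a $(k+d)\times(k+d)$ matrix function $Y_n(z)$, holomorphic in $\C\setminus\Sigma$ and continuous up to the arcs of $\Sigma$, such that:

1. As $z\to\infty$,
$$
Y_n(z)N_n(z)=I+O(z^{-1}),\qquad N_n=\diag\bigl(z^{-n_0},\dots,z^{-n_{k-1}},\Lambda_n(z)\bigr).
$$

2. On $\Sigma\setminus\Sigma_0$, with the matrix \eqref{w}, which does not depend on $n$,
$$
Y_{n,+}=Y_{n,-}\begin{pmatrix}I_k&w\\0&I_d\end{pmatrix}.
$$

3. At each $z_0\in\Sigma_0$, the first $k$ columns are bounded and the others are $o(|z-z_0|^{-1})$.
\end{RHP}

If $D_n\ne0$, let $\Pi_n$ be the projector of $\C[\lambda]$ onto the polynomials of degree less than $n$ along $\cS_n$. Its kernel on $\Gamma$ is the reproducing kernel $K_n(\lambda,\lambda')$. This kernel equals $\sum_{j<n}h_j^{-1}p_j(\lambda)\hat\phi[q_j](\lambda')$ when all these polynomials exist.

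\begin{theorem}\label{thm1}
The RH problem~\ref{RHP} is solvable if and only if $D_n\ne0$, and the solution is unique. If $i_0$ is the remainder of $n$ modulo $k$, then
\begin{gather}
p_n(\lambda)=\sum_{i<k}\lambda^i\,(Y_n)_{i_0,i}(f(\lambda)),\label{pn}\\
K_n(\lambda,\lambda')=
\frac{\bigl(0,\hat{\boldsymbol\phi}(\lambda')\bigr)Y_n^{-1}(f(\lambda'))\,Y_n(f(\lambda))\,(1,\lambda,\dots,\lambda^{k-1},0,\dots,0)^T}
{2\pi i\,\bigl(f(\lambda)-f(\lambda')\bigr)}.\label{CD}
\end{gather}
\end{theorem}

\begin{proof}
By the Liouville theorem, a row of power growth satisfies the conditions 2 and 3 if and only if it has the form $(\mathbf P,\mathbf C[P]+R)$ with polynomial $P$ and $R$. By Lemma~\ref{decay}, the condition 1 means that $R=0$ in every row and that:
\begin{itemize}
\item in the row $i<k$, $\deg(P-\lambda^if^{n_i})<n$ and $P\in\cS_n$;
\item in the row attached to $j\in J_n$, $\deg P<n$, $\langle P,T_n\rangle=0$, and $\langle P,\xi^{j'}\rangle=-2\pi i\,\delta_{jj'}$ for $j'\in J_n$.
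\end{itemize}
Each of these is a linear system whose determinant is a non-zero multiple of $D_n$. For $D_n\ne0$, this proves the existence and the uniqueness. It also proves \eqref{pn}, because $\lambda^{i_0}f^{n_{i_0}}$ is monic of degree $n$.

The row $\mathbf C[P]$ differs by a polynomial from $\mathbf P\mathcal K$, where $\mathcal K_{ij}=\cC[\lambda^i,\xi^j]$. Thus any solution factorizes as
\begin{equation}\label{factor}
Y_n=\mathcal Y_n\begin{pmatrix}I&\mathcal K\\0&I\end{pmatrix}
\end{equation}
with a polynomial matrix $\mathcal Y_n$. By Lemma~\ref{lattice}(i), $\det\mathcal Y_n$ is a non-zero constant. The ratio of two solutions is therefore a polynomial which tends to $I$, so the solution is always unique. If $D_n=0$, we could add to a row of $Y_n$ a non-zero solution of the homogeneous system. Hence no solution exists in that case.

To prove \eqref{CD}, let $A(z)$ consist of the first $k$ rows of $Y_n^{-1}$, and let $B(z)$ consist of the last $d$ rows. By \eqref{factor}, $B$ is a polynomial, and so is $\mathbf PA+\mathbf C[P]B$ for any $P$. Fix $\lambda$ with $z=f(\lambda)\notin\Sigma$, and put $y=Y_n(z)(1,\dots,\lambda^{k-1},0,\dots,0)^T$. Then $B(z)y=0$ and $\mathbf P(z)A(z)y=P(\lambda)$.

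Integration of the right-hand side of \eqref{CD} against $P(\lambda')$ gives $-G(z)y$, where
$$
G(z)=\frac1{2\pi i}\int_\Gamma\frac{P(\lambda')\hat{\boldsymbol\phi}(\lambda')B(f(\lambda'))}{f(\lambda')-z}\,d\lambda'.
$$
The row $G$ vanishes at infinity and differs from $\mathbf C[P]B$ by a polynomial. Now use $Y_n^{-1}=N_n(I+O(z^{-1}))$. If $P\in\cS_n$, then $\mathbf C[P]B=O(z^{-1})$ by Lemma~\ref{decay}. Hence $G=\mathbf C[P]B$, and the integral is zero. If $\deg P<n$, then $\mathbf PA=O(z^{-1})$. Hence $G=-\mathbf PA$, and the integral is $P(\lambda)$. So the integral equals $\Pi_nP$ for all $P$, and \eqref{CD} follows from Lemma~\ref{moments} and continuity.
\end{proof}

For $k=l=1$, the recurrence \eqref{rec} shows that $\Lambda_n$ is a diagonal matrix of powers of $z$ multiplied from the right by $\mathrm{const}+O(z^{-1})$. We then recover the problem of \cite{KM} up to a constant left factor.

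The difference-differential structure of \cite{K,BEH2} persists for all $f$ and $g$. Lemma~\ref{lattice}(ii), applied to the rows of $\Lambda_{n+1}^{-1}$, gives $\Lambda_{n+1}^{-1}\Lambda_n=O(1)$. Together with \eqref{factor}, this shows that $Y_{n+1}Y_n^{-1}$ is a polynomial of degree at most one. Next, let $\zeta_1(z),\dots,\zeta_k(z)$ be the roots of $f(\zeta)=z$, and put
$$
E_{is}=\frac{\zeta_s^ie^{-V(\zeta_s)}}{f'(\zeta_s)},\qquad
\Omega_{bj}=\int_{\tilde\ell_b-\tilde\ell_0}\xi^je^{-W(\xi)+zg(\xi)}\,d\xi,\quad 1\le b\le d.
$$
The matrix $\Omega$ is invertible by \eqref{periods}. We have $w=EX\Omega$, where $X_{sb}=\pm\kappa_{ab}$ if $\zeta_s\in\ell_a$, and $X_{sb}=0$ if $\zeta_s\notin\Gamma$. Hence $\Psi_n=Y_n\diag(E,\Omega^{-1})$ has piece-wise constant jumps. They are block triangular on $\Sigma$, and they are permutations on the cuts of the branches $\zeta_s$. Since $E'E^{-1}$ and $\Omega^{-1}\Omega'$ are rational, $\Psi_n'\Psi_n^{-1}$ is single-valued with at most power singularities, and so it is rational.

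\section{The size of the Riemann-Hilbert problem for a general coupling}\label{size}

We return to the general potential \eqref{U}. Let $F$ be any monic polynomial of degree $k\ge1$, and let $\mathbf P(z)$ now denote the components of $P$ with respect to $z=F(\lambda)$. A {\em local problem of size $k+r$} for the degree $n$ consists of a linear space $\mathcal M$ and an $r\times r$ matrix function $\Lambda(z)$. The elements of $\mathcal M$ are rows $(\mathbf P,C)$, where $C$ is a row of $r$ functions on an unbounded subset of $\C$. We require that:
\begin{itemize}
\item[(L1)] $\mathcal M$ is invariant under the multiplication by $z$;
\item[(L2)] for each row, $C\Lambda$ has an asymptotic expansion at infinity in integer powers of $z$;
\item[(L3)] $P\in\cS_n$ if and only if $P$ occurs in a row with $C\Lambda=O(z^{-1})$.
\end{itemize}
We denote by $\sigma_n$ the least size of such a problem, over all $F$.

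In an RH problem, $\mathcal M$ is the space of the rows of admissible growth which satisfy the jump condition and the conditions at the finite points. Property (L1) holds for every jump condition $Y_+=Y_-J(z)$, whatever the contour, the matrix $J$ and their dependence on $n$. The matrix $\Lambda$ may absorb exponential factors and fractional powers.

Property (L3) says that the decay conditions express the orthogonality. It is automatic in the usual situation, where $\mathcal M$ does not depend on $n$, the decay conditions become stronger with $n$, and $p_n$ is the only monic polynomial of degree at most $n$ which they allow. Indeed, the allowed polynomials then include all $p_j$, $j\ge n$, and no non-zero polynomial of degree less than $n$.

By Lemma~\ref{decay}, the RH problem~\ref{RHP} is a local problem of size $\deg f+d$. For every $U$ there is also the trivial problem of size $n+1$, a special case of \cite{VGK}. In it, $F=\lambda$, $\Lambda=zI$, and $C$ consists of the Cauchy transforms of $P\hat\phi_0,\dots,P\hat\phi_{n-1}$ plus polynomials. This gives the upper bounds in \eqref{main}; for $n<d$ the minimum there is $n+1$.

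For the lower bounds, put
$$
\rho_n(F)=\dim\ \cS_n\big/\{P\in\cS_n:\ FP\in\cS_n\}.
$$
Every local problem satisfies
\begin{equation}\label{r}
r\ge\rho_n(F).
\end{equation}
Indeed, among the rows with $C\Lambda=O(z^{-1})$, those with $C\Lambda=O(z^{-2})$ form a subspace of codimension at most $r$. The multiplication of such a row by $z$ preserves the decay condition, so $FP\in\cS_n$ for it. Now \eqref{r} follows from (L3).

Let $\kappa$ be faithful. By Lemma~\ref{moments}, the functional $P\mapsto\int_\Gamma P\hat\phi[H]\,d\lambda$ vanishes only for exact $H$. Put $u=U_\xi$ and $m=\deg_\lambda u\ge1$. A non-zero exact polynomial has degree at least $m$ in $\lambda$, so the $n$ functionals $\langle P,\xi^j\rangle$, $j<n$, are independent. Counting the relations between them and the $n$ functionals $\langle FP,\xi^j\rangle$, we obtain
\begin{equation}\label{rho}
\rho_n(F)=n-\dim Z_n,
\end{equation}
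where $Z_n$ is the space of $Q\in\Q_n$ such that
\begin{equation}\label{pencil}
F(\lambda)Q(\xi)-R(\xi)=S_\xi-uS
\end{equation}
for some $R\in\Q_n$ and $S\in\C[\lambda,\xi]$.

\begin{lemma}\label{rigid}
{\rm(i)} $\dim Z_n\le\max(n-d,0)$.

{\rm(ii)} If $\dim Z_n\ge k$, then the coupling is separable and $\deg f\le k$.
\end{lemma}

\begin{proof}
Let $u_m(\xi)$ be the coefficient of $\lambda^m$ in $u$.

(i) Comparing the degrees in $\xi$ in \eqref{pencil}, we get $\deg_\xi S<n-d$. Comparing the leading coefficients in $\lambda$, we get $Q\in u_m\Q_{n-d}$.

(ii) On the formal Laurent series in $1/\lambda$ with coefficients in $\C(\xi)$, the operator $u-\partial_\xi$ has the inverse
$$
G=\sum_{j\ge0}u^{-1}(\partial_\xi u^{-1})^j=\sum_{j\ge0}c_j\partial_\xi^j,\qquad
c_j=u^{-j-1}\bigl(1+O(\lambda^{-m})\bigr).
$$
Equation \eqref{pencil} gives $S=GR-F\,GQ$. Here $S$ is a polynomial in $\lambda$, and $GR=O(\lambda^{-m})$. Therefore $L_iQ=0$ for $1\le i<m$, where the differential operator $L_i$ is the coefficient of $\lambda^{-i}$ in $FG$.

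Put $\nu=\lceil k/m\rceil$. The series $Fc_j$ has degree $k-m(j+1)$ in $\lambda$, which is at most $-m$ for $j\ge\nu$. So the order of $L_i$ is less than $\nu\le k$. A non-zero operator of this order cannot annihilate $k$ independent polynomials. Thus all the $L_i$ vanish. (For $m=1$ there are none.)

In particular, $Fc_{\nu-1}$ contains none of the powers $\lambda^{-1},\dots,\lambda^{1-m}$. Its degree $k-m\nu$ lies in $(-m,0]$, and hence is zero. We conclude that $k=m\nu$ and $Fu^{-\nu}=u_m^{-\nu}(1+O(\lambda^{-m}))$. Taking the root, we find
$$
u=u_m(\xi)F^{1/\nu}\bigl(1+O(\lambda^{-m})\bigr)=u_m(\xi)\,[F^{1/\nu}]_++O(1),
$$
where $[\,\cdot\,]_+$ is the polynomial part. The remainder is a polynomial in $\lambda$, so it does not depend on $\lambda$. Hence $U_{\lambda\xi}$ is a product of a polynomial in $\lambda$ and a polynomial in $\xi$. The coupling is separable, and $\deg f=m\le k$.
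\end{proof}

By \eqref{r} and \eqref{rho}, the size of any local problem is at least $k+n-\dim Z_n$. If $\dim Z_n<k$, this is at least $n+1$. Otherwise the coupling is separable, $n>d$, and the size is at least $\deg f+d$. We have proved the following theorem.

\begin{theorem}\label{thm2}
Let $\kappa$ be faithful for the potential \eqref{U}. Then \eqref{main} holds for all $n\ge1$. Moreover, $k+\rho_n(F)\ge\sigma_n$ for every $F$.
\end{theorem}

The last inequality has consequences which do not depend on our definition of a local problem. Let $D_n\ne0$ and $n\ge k$. In the identity
$$
[F,\Pi_n]=(1-\Pi_n)F\Pi_n-\Pi_nF(1-\Pi_n),
$$
the two off-diagonal blocks have the ranks $k$ and $\rho_n(F)$. So $\bigl(F(\lambda)-F(\lambda')\bigr)K_n(\lambda,\lambda')$ is not a sum of fewer than $\sigma_n$ products of a function of $\lambda$ and a function of $\lambda'$. Likewise, a recurrence $Fp_j=\sum_{s=-c}^ka_{js}p_{j+s}$, valid for all $j$, would imply $\rho_n(F)\le c$. Thus a non-separable coupling with faithful $\kappa$ admits neither a Christoffel-Darboux formula nor such a recurrence with a bounded number of terms.

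\section{Independence of the dual functions}\label{independence}

Let $\xi_1(\lambda),\dots,\xi_d(\lambda)$ be the roots of $U_\xi(\lambda,\cdot)$, counted with multiplicity. Let $v_a(\lambda)=U(\lambda,\xi_a(\lambda))$ be the critical values.

\begin{theorem}\label{thm3}
The matrix $\kappa\ne0$ is faithful in each of the following cases:
\begin{itemize}
\item[(a)] $\rank\kappa=d$;
\item[(b)] $v_a-v_b\to\infty$ as $\lambda\to\infty$, for all $a\ne b$;
\item[(c)] $t_{11}$ lies outside a countable set which depends only on the other coefficients of $U$.
\end{itemize}
\end{theorem}

\begin{proof}
A relation $\sum_jh_j(\lambda)\hat\phi_j=0$ on a ray extends to all $\lambda\in\C$. In the case (a), the rows of $\kappa$ span all the cycles, so $h_j=0$ by \eqref{periods}.

In the other cases, we show that for every cycle $\gamma\ne0$ the integrals
$$
I[H]=\int_\gamma He^{-U}\,d\xi,\qquad H=1,\xi,\dots,\xi^{d-1},
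$$
are independent over $\C[\lambda]$. For $d=1$ this follows from \eqref{periods}, so let $d\ge2$. The proof of (b) takes three steps and ends with a relation of the Fuchs type.

{\em Step 1: distances between the critical points.}
We treat $\xi_a$ and $v_a$ as elements of a field $\mathbb K=\C((\lambda^{-1/M}))$ with a sufficiently divisible $M$, and write $\deg$ for the leading exponent. By assumption, $\deg(v_a-v_b)>0$ for $a\ne b$. In particular, the roots are simple. Put
$$
\delta_{ab}=\deg(\xi_a-\xi_b),\quad a\ne b,\qquad
\delta_{aa}=\min_{b\ne a}\delta_{ab},\qquad
\omega_a=U_{\xi\xi}(\lambda,\xi_a)^{-1/2},
$$
so that $\deg\omega_a=-\frac12\sum_{b\ne a}\delta_{ab}$. We have
\begin{equation}\label{local}
U_\xi=\omega_a^{-2}(\xi-\xi_a)\prod_{c\ne a}\Bigl(1+\frac{\xi-\xi_a}{\xi_a-\xi_c}\Bigr).
\end{equation}
Integrate this from $\xi_a$ to a root $\xi_b$ with $\delta_{ab}=\delta_{aa}$. The result is $0<\deg(v_b-v_a)\le2\delta_{aa}-2\deg\omega_a$. Hence
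\begin{equation}\label{width}
\deg\omega_a<\delta_{aa}.
\end{equation}
In terms of $r_a=\sum_{b=1}^d\delta_{ab}$, this reads $r_a+\delta_{aa}>0$. It implies $r_a>0$: this is immediate if $\delta_{aa}\le0$, and otherwise all the terms of $r_a$ are positive.

We claim that, for every non-empty proper subset $A\subset\{1,\dots,d\}$,
\begin{equation}\label{cut}
\sum_{a\in A,\ b\notin A}\delta_{ab}>0.
\end{equation}
For each real $x$, the relation $\delta_{ab}\le x$ is symmetric and transitive, so its indicator matrix is positive semi-definite. Integrating over a large interval of $x$, we get $\sum_{a,b}\delta_{ab}\chi_a\chi_b\le0$ for all real $\chi$ with $\sum_a\chi_a=0$. For $\chi=\mathbf 1_A-|A|/d$, this sum equals $\sum_ar_a\chi_a^2$ minus the left-hand side of \eqref{cut}. The claim follows.

{\em Step 2: formal saddle point integrals.}
Substitute $\xi=\xi_a+\omega_a\eta$ and write $U=v_a+\eta^2/2+R_a(\eta)$. By \eqref{local} and \eqref{width}, the coefficients of the polynomial $R_a$ have negative degrees. Thus we can define
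$$
\cL_a[H]=\omega_a\,\mathbb E\bigl[H(\lambda,\xi_a+\omega_a\eta)e^{-R_a(\eta)}\bigr]\in\mathbb K.
$$
Here the standard Gaussian average $\mathbb E$ over $\eta$ is applied to the coefficient of each power of $\lambda$, and these coefficients are polynomials in $\eta$. Integration by parts shows that $\cL_a$ vanishes on the exact polynomials. With $\nabla H=H_\lambda-U_\lambda H$, we also have
\begin{equation}\label{horizontal}
\partial_\lambda\cL_a[H]=v_a'\cL_a[H]+\cL_a[\nabla H].
\end{equation}
Indeed, the $\lambda$-derivative of $\omega_aHe^{-U}$ at fixed $\eta$ differs from $\omega_a(\nabla H)e^{-U}$ by the total derivative $\partial_\eta\bigl((\xi_a'+\omega_a'\eta)He^{-U}\bigr)$.

The Vandermonde formula and \eqref{width} show that, for any non-empty $A$,
\begin{equation}\label{vdm}
\Delta_A=\det\bigl(\cL_a[\xi^j]\bigr)_{a\in A,\ j<|A|}
=\prod_{a\in A}\omega_a\prod_{a<b,\ a,b\in A}(\xi_b-\xi_a)\cdot(1+o(1)).
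\end{equation}
In particular, $\cL_1,\dots,\cL_d$ form a basis over $\mathbb K$ of the functionals which vanish on the exact polynomials. For a proper subset $A$, \eqref{cut} gives
\begin{equation}\label{negative}
\deg\Delta_A=-\frac12\sum_{a\in A,\ b\notin A}\delta_{ab}<0.
\end{equation}

{\em Step 3: the contradiction.}
The functions $I[H]$ form a finitely generated torsion-free, hence free, $\C[\lambda]$-module. It is closed under differentiation, because $I[H]'=I[\nabla H]$. Its rank $s$ is positive by \eqref{periods}. Suppose that $s<d$.

Let $\mathcal X$ be the space of the combinations $\sum_ac_a\cL_a$, $c_a\in\mathbb K$, which vanish on all $H$ with $I[H]=0$. It has dimension $s$. By \eqref{horizontal}, it is invariant under the map $c_a\mapsto c_a'+v_a'c_a$.

Take a non-zero element of $\mathcal X$ with minimal support, normalized by $c_b=1$ for some $b$. The element with the coefficients $c_a'+(v_a'-v_b')c_a$ has a smaller support, so it vanishes. For $a\ne b$, this forces $c_a=0$, since $\deg(v_a'-v_b')>-1$ and a logarithmic derivative has degree at most $-1$. Any subspace is spanned by its elements of minimal support. Hence $\mathcal X$ is spanned by the functionals $\cL_a$, $a\in A$, for some $A$ with $|A|=s$.

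Let $I[H_1],\dots,I[H_s]$ be a basis of the module, and put $\Delta=\det(\cL_a[H_i])_{a\in A,\ i\le s}$. Expanding $I[\xi^j]$ in this basis, we see that $\Delta_A$ is $\Delta$ times a polynomial. By \eqref{vdm}, both factors are non-zero. Expanding $I[\nabla H_i]$ and using \eqref{horizontal}, we get
$$
\Delta'/\Delta=\sum_{a\in A}v_a'+\text{a polynomial}.
$$
The right-hand side has no term with $\lambda^{-1}$, so $\deg\Delta=0$. Then $\deg\Delta_A\ge0$, contrary to \eqref{negative}. This proves (b).

For (c), the factor $e^{-V}$ is irrelevant. Remove it and put $\varepsilon=1/t_{11}$, $\lambda=\varepsilon\mu$. The potential becomes
$$
U_\varepsilon=W(\xi)-\mu\xi-\sum_{(i,j)\ne(1,1)}t_{ij}\varepsilon^i\mu^i\xi^j.
$$
At $\varepsilon=0$ it satisfies (b), because $v_a\sim-(d/\beta)\mu\xi_a$ and the roots $\xi_a$ are asymptotic to distinct multiples of $\mu^{1/d}$.

Fix $N$. Consider the triples $(\varepsilon,\gamma,h)$ such that
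$$
\sum_{j<d}h_j(\mu)\int_\gamma\xi^je^{-U_\varepsilon}\,d\xi\equiv0,\qquad\deg h_j\le N,
$$
where $\gamma\ne0$ and $h\ne0$ are taken up to scalar factors. They form an analytic subset of the product of $\C$ and two projective spaces. By the proper mapping theorem, its projection to the $\varepsilon$-plane is analytic. This projection misses $\varepsilon=0$, so it is discrete. The union over $N$ is countable.
\end{proof}

We have just seen that the bilinear coupling satisfies (b). So for it $\sigma_n=\min(n+1,\deg W)$ with any contours. In particular, the $3\times3$ problem of \cite{K} has the least possible size for $n\ge2$.

As a second example, take the real plane and
$$
U=\lambda^4+\xi^4+c\lambda^2\xi^2-t\lambda\xi,\qquad c>-2,\quad c\ne0,\quad t\ne0.
$$
Two critical points are asymptotic to $\pm\lambda\sqrt{-c/2}$, and the third tends to zero. The differences of the critical values have the degrees $2$, $4$ and $4$. Since $\rank(t_{ij})=2$, we get $\sigma_n=n+1$ for all $n$, whereas $\sigma_n\le4$ at $c=0$.

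Finally, Theorem~\ref{thm2} fails without the faithfulness. The potential $U=\lambda^6+(\xi-\lambda)^4$ is not separable. On the real plane, however, $e^{\lambda^6}\hat\phi_j$ is a polynomial of exact degree $j$. So the $p_n$ are the ordinary orthogonal polynomials for the weight $e^{-\lambda^6}$, and they solve the $2\times2$ problem of \cite{FIK}.

\section{The bilinear coupling with non-polynomial potentials}\label{nonpol}

Let now
$$
\langle P,Q\rangle=\iint P(\lambda)Q(\xi)e^{\lambda\xi}\,d\mu(\lambda)\,d\nu(\xi),
$$
where $\mu$ and $\nu$ are positive measures on $\R$. We assume that the support of $\mu$ has a finite accumulation point, that $\int e^{\lambda\xi}\,d\nu(\xi)$ converges for all $\lambda$, and that $e^{c|\lambda|+c|\xi|+\lambda\xi}$ is integrable for some $c>0$. We define $\sigma_n$ and $\rho_n$ as in Section~\ref{size}. The inequality \eqref{r} and the trivial problem of size $n+1$ remain available.

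The measure $\nu$ is {\em semi-classical} if $B\nu'=A\nu$ in the sense of distributions, with polynomials $A$ and $B\ne0$. For $d\nu=e^{-W}d\xi$ with smooth $W$, this means that $W'$ is rational.

\begin{theorem}\label{thm4}
If $\nu$ is not semi-classical, then $\sigma_n=n+1$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Suppose that $\langle FP,Q\rangle=\langle P,R\rangle$ for all $P$, and put
$$
h(\lambda)=\int\bigl(F(\lambda)Q(\xi)-R(\xi)\bigr)e^{\lambda\xi}\,d\nu(\xi).
$$
The measure $h\,d\mu$ has a finite exponential moment, and all its power moments vanish. Hence it is zero, and the entire function $h$ vanishes identically. By the uniqueness of the Fourier transform,
\begin{equation}\label{dist}
F(-\partial_\xi)(Q\nu)=R\nu.
\end{equation}
A measure with a finite support is semi-classical, so the support of $\nu$ is infinite. Taking $Q=0$, we see that the functionals $\langle P,\xi^j\rangle$ are independent. Thus \eqref{rho} holds, with $Z_n$ defined by \eqref{dist} in place of \eqref{pencil}.

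By the Leibniz rule, \eqref{dist} has the form
$$
\sum_{s=1}^kA_s[Q]\,\nu^{(s)}=(R-A_0[Q])\,\nu,\qquad
A_s[Q]=\frac{(-1)^s}{s!}F^{(s)}(-\partial_\xi)Q.
$$
The polynomials $A_k[Q],\dots,A_1[Q]$ are obtained from $Q,Q',\dots,Q^{(k-1)}$ by a constant invertible triangular matrix.

Suppose that $Z_n$ contains $k$ independent polynomials $Q_1,\dots,Q_k$. Then $B=\det(A_s[Q_i])_{s,i=1}^k$ is a non-zero multiple of their Wronskian, and Cramer's rule gives $B\nu'=A\nu$ with a polynomial $A$. This is excluded by the assumption. Hence $\dim Z_n\le k-1$, and the size of any local problem is at least $k+n-(k-1)=n+1$.
\end{proof}

Conversely, let $B\nu'=A\nu$. Then $Q=BS$ satisfies \eqref{dist} with $F=\lambda$ and $R=-(BS)'-AS$, so that $\rho_n(\lambda)\le\max(\deg A,\deg B)$. This is the relation on which the problems of \cite{B2} are built. Outside this class, for instance for $W=\cosh\xi$, the non-local problem of \cite{EM} cannot be replaced by a local problem of fixed size.

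\end{document}
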